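\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eu}{\mathcal E^u}
\newcommand{\eg}{\mathcal E_{\beta,\gamma}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Gaussian Ensemble, Almost Everywhere Equivalence,\\
and the Size of the Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can an energy constraint be traded for a quadratic penalty, and how large
must the penalty be? In statistical mechanics this is the question of the
equivalence of the microcanonical and Gaussian ensembles. Costeniuc, Ellis,
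Touchette, and Turkington proved equivalence under the assumption that the
microcanonical entropy is twice continuously differentiable.

We remove every assumption on the entropy. For models whose rate function is a
relative entropy, whose energy has bounded first and second variations, and whose
remaining invariants are linear, the two ensembles are fully equivalent at almost
every value of the invariants. These models include mean-field systems with
arbitrary spin space, the Miller-Robert model, and dense random graphs. When the
energy is the only invariant, we prove a dimension-free bound on the integral of
$\log^+\gamma_0(u)$, where $\gamma_0(u)$ is the penalty needed at energy $u$. For
finite spin spaces the energies missed by the penalty $\gamma$ have measure
$O(\gamma^{-1/3})$.

Models of Curie-Weiss type show that both estimates are optimal and that, with two
nonlinear invariants, equivalence can fail almost everywhere.
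\end{abstract}

\noindent{\small Keywords: equivalence of ensembles, Gaussian ensemble,
microcanonical entropy, augmented Lagrangian, mean-field models}

\section{Introduction}

In their study of large graphs with prescribed edge and triangle densities, Radin
and Sadun describe what is lost when an entropy is not concave \cite[\S1.2]{RS}.
\begin{quote}
Unfortunately, with graphs there is no analog of equivalent free energies. [\dots]
This `inequivalence of ensembles' presents a serious obstacle. In statistical
mechanics free energies provide considerable technical advantages.
\end{quote}
The same obstacle arises for long-range spin systems and for two-dimensional
turbulence \cite{BMR,EHT}. One remedy is the Gaussian ensemble of Hetherington
\cite{Het}, in which the exponent of the Boltzmann factor contains a term quadratic
in the energy. This paper shows that the remedy succeeds almost everywhere in a
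large class of models, and it determines the cost.

We need some notation to say this precisely. Let $\X$ be a space of macrostates,
$I:\X\to[0,\infty]$ a rate function, and $H:\X\to\R^\sigma$ a vector of invariants
whose first component is the energy. The set $\eu$ of microcanonical equilibrium
macrostates consists of the solutions of the problem
\begin{equation}\label{constrained}
\text{minimize } I(\nu)\text{ over }\nu\in\X\text{ with }H(\nu)=u.
\end{equation}
The negative of the minimum value is the microcanonical entropy $s(u)$. For
$\beta\in\R^\sigma$ and $\gamma\ge0$, the set $\eg$ of Gaussian equilibrium
macrostates consists of the solutions of the problem
\begin{equation}\label{penalized}
\text{minimize } I(\nu)+\ip{\beta}{H(\nu)}+\gamma|H(\nu)|^2\text{ over }\nu\in\X.
\end{equation}
The choice $\gamma=0$ gives the canonical ensemble. The ensembles are fully
equivalent at $u$ if $\eu=\eg$ for some $\beta$.

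The theory of this equivalence is due to Costeniuc, Ellis, Touchette, and
Turkington \cite{CETT1,CETT2,CETT3}. They show that it is governed by supporting
parabolas of $s$. If $s$ is $C^2$ and $s''$ is bounded above, then one $\gamma$
serves for all interior $u$. If $s$ is $C^2$ near $u$ and has bounded domain, then
some $\gamma$ serves at $u$ \cite[Thms.\ 4.2, 4.3]{CETT3}. For the
Curie-Weiss-Potts model they deduce from a conjecture on $s'''$ that the set of
full equivalence fills out the energy range as $\gamma\to\infty$
\cite[Thm.\ 5.2]{CETT3}. The hypotheses of all these results concern $s$. Checking
them requires control of the very problem \eqref{constrained} that the Gaussian
ensemble is meant to replace.

Our hypotheses concern only the prior measure and the Hamiltonian.
Theorem~\ref{thm:ae} states that the ensembles are fully equivalent at almost
every $u$ for all $\gamma$ above a finite threshold $\gamma_0(u)$. The word
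``almost'' is needed. A first-order microcanonical transition produces a corner of
$s$ at which no parabola is supporting \cite[\S V]{CETT2}, and such transitions
occur in the mean-field Blume-Emery-Griffiths model \cite{BMR}.

Theorem~\ref{thm:rate} estimates the threshold when $\sigma=1$. If $M$ bounds the
first two variations of the energy, then
\[
\int_{\{s\ge-T\}}\log^+\!\big(M^2\gamma_0(u)\big)\,du\le CM(1+T),
\]
where $C$ is an absolute constant. Thus, at bounded entropy, the energies missed
by the penalty $\gamma$ have measure $o(1/\log\gamma)$. For finite spin spaces the
measure is $O(\gamma^{-1/3})$. Theorem~\ref{thm:sharp} shows that neither estimate
can be improved, and that Theorem~\ref{thm:ae} fails if a second nonlinear
invariant is allowed.

Later work on ensemble equivalence includes Touchette's treatment at the level of
measures \cite{Tou} and Berman's proof that $s$ is concave for a class of
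plurisubharmonic interactions \cite{Ber}. In optimization, \eqref{penalized} is an
augmented Lagrangian, and the supporting-parabola criterion goes back to
Rockafellar \cite{Roc}. Sufficient conditions for an exact multiplier typically
involve constraint qualifications and second-order conditions at the minimizers
\cite{Dol}. Such conditions hold generically for smooth or semialgebraic problems
in finite dimensions \cite{DIL,SR}, by theorems of Sard type. In particular, for
finite spin spaces and infinitely differentiable $H$, Theorem~\ref{thm:ae} can also
be derived from Sard's theorem. That theorem fails in infinite dimensions
\cite{Kup}. We know of no earlier almost everywhere equivalence theorem for general
spin spaces and of no earlier form of the two estimates.

Several of the ideas in the proofs come from other authors. Monotonicity of $s$ on
either side of its maximum is known in various settings \cite{Ber,RS}. For the
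edge-triangle model, Radin and Sadun combine it with the observation that
degenerate maximizers are incompatible with differentiability of the entropy
\cite[\S2]{RS}. Lemma~\ref{lem:nondeg} is a version of that observation which holds
for general models and is stable under perturbation. The passage from
nondegeneracy to semiconvexity is standard for value functions \cite{CS}.
Section~\ref{sec:rate} uses a one-dimensional form of the method of sliding
paraboloids \cite{Sav}. The example with two nonlinear invariants is modeled on
the rank-one surjections of Kaufman \cite{Kau} and Bates \cite{Bat}.

Section~\ref{sec:def} lists the hypotheses and verifies them for three families of
models. Section~\ref{sec:results} states the theorems. Almost everywhere
equivalence is proved in Section~\ref{sec:ae} and the estimates in
Section~\ref{sec:rate}. Section~\ref{sec:cw} constructs the models that show
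optimality.

\section{Definitions of Models and Ensembles}\label{sec:def}

A model is specified by the following five items.
\begin{enumerate}
\item \textbf{Sites, spins, and prior.} $Y$ and $\Lambda$ are Polish spaces, and
$\rho(dy,dz)=\theta(dy)\rho_y(dz)$ is a probability measure on $Y\times\Lambda$.
For an ordinary mean-field model $Y$ is a single point.

\item \textbf{Macrostates.} $\X$ is the set of probability measures
$\nu(dy,dz)=\theta(dy)\nu_y(dz)$, and $I(\nu)=R(\nu|\rho)$ is the relative entropy.
With $|\cdot|_1$ denoting the total variation norm, which is at most $2$ for a
difference of probability measures, we set
\[
\|\mu-\nu\|^2=\int_Y|\mu_y-\nu_y|_1^2\,\theta(dy).
\]

\item \textbf{Energy.} $H_1:\X\to\R$ is \emph{$M$-smooth} for some $M>0$. This means
that for each $\nu\in\X$ there is a measurable $\psi_\nu:Y\times\Lambda\to[0,M]$
such that for all $\mu\in\X$
\begin{equation}\label{smooth}
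\Big|H_1(\mu)-H_1(\nu)-\int\psi_\nu\,d(\mu-\nu)\Big|\le M\|\mu-\nu\|^2.
\end{equation}
Adding a bounded function of $y$ to $\psi_\nu$ does not affect \eqref{smooth}.

\item \textbf{Other invariants.} If $\sigma\ge2$, then $H=(H_1,L)$, where
$L(\nu)=\int g\,d\nu$ and $g:Y\times\Lambda\to\R^{\sigma-1}$ is bounded and
measurable.

\item \textbf{Closedness.} The set $\{(H(\nu),t):\nu\in\X,\ I(\nu)\le t\}$ is closed
in $\R^{\sigma+1}$. Since $I$ has weakly compact level sets, this holds whenever
$H$ is weakly continuous.
\end{enumerate}

The following models satisfy these hypotheses. In each case a large deviation
principle identifies \eqref{constrained} and \eqref{penalized} as the equilibrium
problems of the two ensembles \cite{BET,CV,CETT1,EHT}. Our proofs use only the
variational problems.
\begin{enumerate}
\item \emph{Mean-field and Kac models.} Let $H_1(\nu)=\int K\,d\nu^{\otimes k}$ with
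$K$ bounded and continuous. Taylor's formula along segments gives \eqref{smooth}
with $M=2k^2\sup|K|$. The Blume-Emery-Griffiths and Curie-Weiss-Potts models, with
any fields and couplings, are special cases.

\item \emph{The Miller-Robert model.} Let $Y$ be a bounded smooth planar domain
with normalized area $\theta$, let $\Lambda$ be a compact interval, and set
$\zeta_\nu(y)=\int z\,\nu_y(dz)$. The energy is
$\frac12\ip{\zeta_\nu}{K\zeta_\nu}$, where $K$ is the Green operator. Since $K$ is
bounded on $L^\infty$ and compact on $L^2$, items 3 and 5 hold. The circulation
and finitely many moments of the vorticity may be included in $L$.

\item \emph{Dense random graphs.} Let $Y=\{(x,x'):0\le x<x'\le1\}$ with normalized
area, $\Lambda=\{0,1\}$, and $\rho_y$ uniform. A macrostate is a graphon
$W(y)=\nu_y(1)$. Let $L$ be the edge density and $H_1$ the density of a fixed
simple graph with $k$ edges. The first variation of $H_1$ is bounded by $k$. By
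the Cauchy-Schwarz inequality its second variation is bounded by
$k(k-1)\|\delta W\|_2^2$. Item 5 holds because graphons modulo relabeling form a
compact space on which $H$ is continuous and $I$ is lower semicontinuous
\cite{CV,LS}.
\end{enumerate}

It is convenient to work with $J=-s$. By item 5, $J:\R^\sigma\to[0,\infty]$ is
lower semicontinuous, and $\eu\ne\emptyset$ for every $u$ in
$\dom s=\{J<\infty\}$. Lebesgue measure is denoted by $|\cdot|$.

We call $u\in\dom s$ a \emph{contact point} for $\gamma$, with \emph{slope} $b$, if
\begin{equation}\label{contact}
J(v)\ge J(u)+\ip{b}{v-u}-\gamma|v-u|^2\quad\text{for all }v\in\R^\sigma.
\end{equation}
Let $N_\gamma$ be the set of $u\in\dom s$ that are not contact points for
$\gamma$. These sets decrease with $\gamma$, and we define
\[
\gamma_0(u)=\inf\{\gamma\ge0:u\notin N_\gamma\}\in[0,\infty].
\]
Minimizing in \eqref{penalized} first over each level set of $H$ shows that $\eg$
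is the union of the sets $\mathcal E^v$ over the minimizers $v$ of
$J(v)+\ip\beta v+\gamma|v|^2$. This gives the criterion of \cite{CETT1,CETT3}. If
$u\in N_\gamma$, then $\eu\cap\eg=\emptyset$ for every $\beta$. If \eqref{contact}
holds and $\gamma'>\gamma$, then $\eu=\mathcal E_{\beta,\gamma'}$ with
$\beta=-b-2\gamma'u$.

We record three elementary facts. The chain rule and Pinsker's inequality give
the first inequality below, and applying \eqref{smooth} to a finely subdivided
segment gives the second:
\begin{equation}\label{pinsker}
\|\mu-\nu\|^2\le2R(\mu|\nu),\qquad
|H_1(\mu)-H_1(\nu)|\le\tfrac M2\|\mu-\nu\|\le M.
\end{equation}
For bounded $\phi$ write $[\phi]_\nu=\phi-\int\phi\,d\nu_y$. Suppose that
$I(\nu)<\infty$, $f=d\nu/d\rho$, $\phi=[\phi]_\nu$, and $|\phi|\le1$. Then
$\mu=(1+\phi)\nu$ lies in $\X$, and
\begin{equation}\label{perturb}
I(\mu)=I(\nu)+\int\phi\log f\,d\nu+R(\mu|\nu),\qquad
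\max\{R(\mu|\nu),\|\mu-\nu\|^2\}\le\int\phi^2d\nu.
\end{equation}
The bounds follow from $(1+x)\log(1+x)\le x+x^2$ and the Cauchy-Schwarz inequality.

\section{Equivalence and Nonequivalence of the Ensembles}\label{sec:results}

The first theorem shows that the regularity needed for equivalence holds
automatically outside a null set.

\begin{thm}\label{thm:ae}
Assume items 1--5, with any $\sigma\ge1$.

\emph{(a)} \textbf{Regularity.} There is an open set $G\subset\dom s$ with
$|\dom s\setminus G|=0$ such that each point of $G$ lies in a ball on which
$s+K|\cdot|^2$ is convex for some $K$. In particular, $s$ has a second-order Taylor
expansion at almost every point of $\dom s$.

\emph{(b)} \textbf{Full equivalence.} For almost every $u\in\dom s$ we have
$\gamma_0(u)<\infty$, and $\eu=\eg$ for every $\gamma>\gamma_0(u)$. The value of
$\beta$ is unique and equals $\nabla s(u)-2\gamma u$.
\end{thm}

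For dense graphs the theorem supplies an equivalent free energy. For almost every
feasible pair of edge and triangle densities, the entropy-optimal graphons are
exactly the optimizers of an exponential random graph model whose exponent is
quadratic in the two densities. The same is true with any fixed graph in place of
the triangle.

The second theorem measures the set of nonequivalence. Part (a) says that the
penalty $\gamma$ recovers nearly all energies at which the microcanonical inverse
temperature satisfies $M|s'(u)|\le(1-\eps)\log(M^2\gamma)$.

\begin{thm}\label{thm:rate}
Assume items 1--5 with $\sigma=1$. There is an absolute constant $C$ such that the
following hold for all $T>0$ and $\gamma>0$.

\emph{(a)} \textbf{Bounded inverse temperature.} For every $B\ge1$,
\[
\big|\{u\in N_\gamma:s(u)\ge-T,\ M|s'(u)|\le B\}\big|
\le CM(1+\sqrt T)\,B\Big(\frac{e^B}{M^2\gamma}\Big)^{1/4}.
\]

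\emph{(b)} \textbf{Integrability of the logarithm of the penalty.}
\[
\int_{M^{-2}}^\infty\big|N_\gamma\cap\{s\ge-T\}\big|\,\frac{d\gamma}\gamma
=\int_{\{s\ge-T\}}\log^+\!\big(M^2\gamma_0(u)\big)\,du\le CM(1+T).
\]
In particular, $|N_\gamma\cap\{s\ge-T\}|=o(1/\log\gamma)$ as $\gamma\to\infty$.

\emph{(c)} \textbf{Finite spin spaces.} If $Y$ and $\Lambda$ are finite, then
$|N_\gamma|\le C_\rho(M/\gamma)^{1/3}$, where $C_\rho$ depends only on $\rho$.
\end{thm}

By part (b), a single penalty $\gamma=M^{-2}\exp[CM(1+T)/\eps]$ gives full
equivalence on $\{s\ge-T\}$ outside a set of measure $\eps$. This value does not
depend on the spin space or the prior. Part (c) gives, unconditionally and with a
rate, a measure-theoretic counterpart of \cite[Thm.\ 5.2]{CETT3} for every finite
mean-field model. It does not describe the shape of $N_\gamma$, and we do not
address the conjecture on $s'''$ made there.

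The third theorem shows that these results are optimal.

\begin{thm}\label{thm:sharp}
\emph{(a)} Let $r:[1,\infty)\to[0,\infty)$ be nonincreasing with
$\int_1^\infty r(\gamma)\,d\gamma/\gamma<\infty$. There is a model with $\sigma=1$,
quadratic energy, $M=2$, and $s\ge-2$ on $\dom s$ such that
$|N_\gamma|\ge r(\gamma)$ for all large $\gamma$.

\emph{(b)} There is $c>0$ such that for each large $\gamma$ some model with
$\sigma=1$, $M=1$, one site, and the uniform prior on $\{-1,1\}$ has
$|N_\gamma|\ge c\gamma^{-1/3}$.

\emph{(c)} There is a model satisfying items 1 and 2, with two weakly continuous
$M$-smooth invariants, for which $\dom s=[-1,1]^2$ and $\gamma_0(u)=\infty$ at
almost every $u\in\dom s$.
\end{thm}

Theorems \ref{thm:rate}(b) and \ref{thm:sharp}(a) determine the possible rates
exactly. A nonincreasing function $r\ge0$ is an eventual lower bound for
$|N_\gamma|$ in some model with bounded entropy if and only if
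$\int^\infty r(\gamma)\,d\gamma/\gamma<\infty$.

\section{Universal Equivalence at Almost Every Point}\label{sec:ae}

The proof of Theorem~\ref{thm:ae} has three steps. The entropy is monotone in the
energy, and so it has a finite partial derivative almost everywhere. A finite
partial derivative forces all nearby minimizers to be nondegenerate. Nondegenerate
minimizers make the entropy semiconvex.

Write $u=(u_1,\ell)$, and let $\mathcal L$ be the convex set $L(\{I<\infty\})$. When
$\sigma=1$, all references to $\ell$, $L$, and $g$ are to be omitted, and
$\rho'=\rho$.

\begin{lemma}\label{lem:mono}
Let $\ell$ be an interior point of $\mathcal L$.

\emph{(a)} There are $\alpha\in\R^{\sigma-1}$ and $\rho'\in\X$ with
$\rho'_y\propto e^{\ip\alpha g}\rho_y$ and $L(\rho')=\ell$. For all $\nu\in\X$,
\begin{equation}\label{tilt}
I(\nu)=R(\nu|\rho')+I(\rho')+\ip\alpha{L(\nu)-\ell}.
\end{equation}

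\emph{(b)} The set where $J(\cdot,\ell)$ is finite is an interval. On it,
$J(\cdot,\ell)$ has minimum value $I(\rho')$ at $H_1(\rho')$ and is strictly
monotone on either side of this point.
\end{lemma}

\begin{proof}
(a) Set $c(\alpha)=\int\log\big(\int e^{\ip\alpha g}d\rho_y\big)\theta(dy)$. The
Gibbs variational inequality gives $c(\alpha)\ge\ip\alpha{L(\nu)}-I(\nu)$. Apply it
to finitely many $\nu$ of finite entropy whose values $L(\nu)$ contain $\ell$ in
the interior of their convex hull. It follows that $c(\alpha)-\ip\alpha\ell$ is
coercive. At a minimum point $L(\rho')=\nabla c(\alpha)=\ell$, and \eqref{tilt}
follows by inserting the density of $\rho'$.

(b) By \eqref{tilt}, $\rho'$ is the unique minimizer of $I$ on $\{L=\ell\}$. Let
$\nu\in\eu$ with $u_1\ne H_1(\rho')$. On the segment from $\nu$ to $\rho'$, $L$ is
constant and $H_1$ is continuous. By convexity, $I<I(\nu)$ at every point of the
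segment other than $\nu$. The intermediate value theorem completes the proof.
\end{proof}

For $\nu\in\X$ define
\[
\Psi_\nu=(\psi_\nu,g),\qquad\Phi_\nu=[\Psi_\nu]_\nu,\qquad
\Gamma(\nu)=\int\Phi_\nu\Phi_\nu^{\mathsf T}\,d\nu.
\]
We write $\Gamma(\nu)\ge\delta$ if all eigenvalues of this matrix are at least
$\delta$.

\begin{lemma}\label{lem:upper}
For $\delta,T>0$ there are $r,K>0$ with the following property. If $I(\nu)\le T$
and $\Gamma(\nu)\ge\delta$, then for some $b\in\R^\sigma$
\[
J(H(\nu)+x)\le I(\nu)+\ip bx+K|x|^2\quad\text{whenever }|x|\le r.
\]
\end{lemma}

\begin{proof}
The constants below depend only on $\delta$, $T$, $M$, and $\sup|g|$. For small
$a\in\R^\sigma$ let $\nu_a=(1+\ip a{\Phi_\nu})\nu$. By
\eqref{smooth}--\eqref{perturb},
\[
H(\nu_a)=H(\nu)+\Gamma(\nu)a+E(a),\qquad I(\nu_a)\le I(\nu)+\ip ac+C|a|^2.
\]
Here $E$ is continuous, $|E(a)|\le C|a|^2$, and $c=\int\Phi_\nu\log f\,d\nu$. We
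have $|c|\le C$ because $\int|\log f|\,d\nu\le T+1$.

For small $|x|$ the map $a\mapsto\Gamma(\nu)^{-1}(x-E(a))$ sends the ball
$\{|a|\le2|x|/\delta\}$ into itself. By Brouwer's theorem it has a fixed point $a$,
and then $H(\nu_a)=H(\nu)+x$. With $b=\Gamma(\nu)^{-1}c$ we have
$\ip ac=\ip bx-\ip b{E(a)}$, which gives the assertion.
\end{proof}

The next lemma takes the place of Sard's theorem. Its proof shows that mixing a
nearly degenerate macrostate with $\rho'$ gains much entropy while changing the
energy very little.

\begin{lemma}\label{lem:nondeg}
Let $u=(u_1,\ell)\in\dom s$ with $\ell$ interior to $\mathcal L$ and
$\tau=J(u)-I(\rho')>0$. Assume that for some $B>0$
\begin{equation}\label{calm}
J(v,\ell)\ge J(u)-B|v-u_1|\quad\text{for all }v\in\R.
\end{equation}
Then there is $\delta>0$ such that $\Gamma(\nu)\ge\delta$ whenever
$|H(\nu)-u|\le\delta$ and $I(\nu)\le J(u)+\delta$.
\end{lemma}

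\begin{proof}
Suppose not. Then there are macrostates $\nu_j$ and unit vectors
$a^j\to a=(a_1,a')$ such that $H(\nu_j)\to u$, $\limsup I(\nu_j)\le J(u)$, and the
uniformly bounded functions $\phi_j=\ip{a^j}{\Phi_{\nu_j}}$ satisfy
$\int\phi_j^2\,d\nu_j\to0$. By lower semicontinuity $I(\nu_j)\to J(u)$, and so
$R(\nu_j|\rho')\to\tau$ by \eqref{tilt}.

Fix $\eps\in(0,\frac14)$, and let $f_j=d\nu_j/d\rho'$ and
$\mu_j=(1-\eps)\nu_j+\eps\rho'$. Along a subsequence,
\[
\rho'\{f_j<\eps\}\to p,\qquad\int\psi_{\nu_j}\,d(\rho'-\nu_j)\to D,\qquad
H(\mu_j)\to(v,\ell).
\]
Splitting the integral according to whether $f_j<\eps$ gives
\begin{equation}\label{split}
\limsup_j\int|\phi_j|^m\,d\rho'\le Cp,\qquad m=1,2.
\end{equation}
We claim that $|D|\le C'p$, where $C'$, like $C$, is independent of $\eps$.

First suppose that $a_1\ne0$. Since $L(\nu_j)\to L(\rho')$,
\[
\int\phi_j\,d\rho'=\Big\langle a^j,\int\Psi_{\nu_j}\,d(\rho'-\nu_j)\Big\rangle
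\to a_1D,
\]
and the claim follows from \eqref{split}. Now suppose that $a_1=0$. A mean
minimizes the mean square deviation, so
\[
\liminf_j\int\phi_j^2\,d\rho'\ge\int\big[\ip{a'}g\big]_{\rho'}^2\,d\rho'.
\]
The right side is positive, for otherwise $\ip{a'}L$ would be constant on
$\{I<\infty\}$ and $\mathcal L$ would have no interior. By \eqref{split}, $p$ is
bounded below independently of $\eps$. Since $|D|\le M$, the claim follows in this
case too. From \eqref{smooth} we now obtain
\begin{equation}\label{energychange}
|v-u_1|\le C'\eps p+4M\eps^2.
\end{equation}

To estimate the entropy, let $\kappa(x)=x\log x-x+1$. By convexity the quantity
$(1-\eps)\kappa(x)-\kappa((1-\eps)x+\eps)$ is nonnegative for all $x\ge0$. On
$(0,2\eps]$ we have $\kappa\le1$ and $\kappa'\le\log2\eps$. Hence for $x<\eps$ the
same quantity is at least $\eps A_\eps$, where
$A_\eps=(1-\eps)\log\frac1{2\eps}-1$. Therefore
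\[
R(\mu_j|\rho')\le(1-\eps)R(\nu_j|\rho')-\eps A_\eps\,\rho'\{f_j<\eps\}.
\]
By \eqref{tilt} and lower semicontinuity, $J(v,\ell)\le J(u)-\eps(\tau+A_\eps p)$.
Combining this with \eqref{calm} and \eqref{energychange} gives
\[
\tau+A_\eps p\le BC'p+4BM\eps.
\]
This is false once $\eps$ is so small that $A_\eps\ge BC'$ and $4BM\eps<\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
(a) Let $G$ be the open set of points lying in an open ball on which $J$ is finite
and $J-K|\cdot|^2$ is concave for some $K$. We first show that any $u$ satisfying
the hypotheses of Lemma~\ref{lem:nondeg} belongs to $G$.

Take $\delta$ from that lemma, and take $r,K$ from Lemma~\ref{lem:upper} with
$T=J(u)+\delta$. Applied to an element of $\eu$, Lemma~\ref{lem:upper} shows that
$J\le J(u)+\delta$ on some ball $U$ about $u$ of radius less than
$\min(\delta,r/2)$. For each $v\in U$, the elements of $\mathcal E^v$ then satisfy
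$\Gamma\ge\delta$. A second application of Lemma~\ref{lem:upper} gives
\[
J(w)\le J(v)+\ip{b_v}{w-v}+K|w-v|^2\quad\text{for all }v,w\in U.
\]
Thus $J-K|\cdot|^2$ is an infimum of affine functions on $U$, and $u\in G$.

Now fix $\ell$ interior to $\mathcal L$. By Lemma~\ref{lem:mono} and Lebesgue's
theorem on monotone functions, $J(\cdot,\ell)$ has a finite derivative at almost
every $u_1$ in its domain. Since $J\ge0$, \eqref{calm} holds at each such point, and
$\tau>0$ unless $u_1=H_1(\rho')$. The boundary of the convex set $\mathcal L$ is
null. By Fubini's theorem the Borel set $\dom s\setminus G$ is null. The last
assertion is Aleksandrov's theorem that a convex function has a second-order
Taylor expansion almost everywhere \cite[\S6.4]{EG}.

(b) At a point with such an expansion, \eqref{contact} holds for $v$ near $u$ with
$b=\nabla J(u)$ and some $\gamma$. Since $J\ge0$, it holds for all $v$ after
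$\gamma$ is increased. The criterion in Section~\ref{sec:def} gives full
equivalence. If $\eu=\eg$, then $u$ minimizes $J+\ip\beta\cdot+\gamma|\cdot|^2$,
and differentiating determines $\beta$.
\end{proof}

\section{The Size of the Penalty}\label{sec:rate}

In this section $\sigma=1$. Replacing $H$ by $H/M$ replaces $\gamma$ by
$M^2\gamma$, so we assume $M=1$. Then $|\dom s|\le1$. Let $u_*=H(\rho)$. The
substitution $H\mapsto-H$ exchanges the two sides of $u_*$, and it suffices to treat
$u>u_*$. There $J$ is strictly increasing on its domain, and so all contact points
have nonnegative slope.

We first decompose $N_\gamma$ into intervals. Let $u\in N_\gamma$ be interior to
$\dom s$, and let $F(v)=J(v)+\gamma v^2$. Take a supporting line at $u$ of the convex
envelope of $F$. The set where this line meets $F$ is compact and omits $u$. It has
points on both sides of $u$, since otherwise a slight tilt would give an affine
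minorant of $F$ with a larger value at $u$. Let $a<u<a+h$ be the nearest such
points. They are contact points, and no point between them is one. We call
$(a,a+h)$ a \emph{gap}.

Distinct gaps are disjoint, and they cover $N_\gamma$ except possibly for the
endpoints of $\dom s$. No gap contains the contact point $u_*$. For a gap to the
right of $u_*$, put $\Delta=J(a+h)-J(a)$. Then
\[
J(v)\ge J(a)+\frac\Delta h(v-a)+\gamma(v-a)(a+h-v)\quad\text{for all }v.
\]
The slopes at $a$ and $a+h$ are therefore
\begin{equation}\label{slopes}
p=\frac\Delta h+\gamma h\quad\text{and}\quad q=\frac\Delta h-\gamma h\ge0.
\end{equation}
In particular,
\begin{equation}\label{gapsize}
J(v)-J(a)\ge\gamma(v-a)^2\quad\text{for }a\le v\le a+h.
\end{equation}

Across a gap the slope drops by $2\gamma h$. The next lemma limits the speed at
which it can rise again. Its constants do not involve the value of $\gamma$ for
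which contact occurs.

\begin{lemma}\label{lem:contact}
Let $u>u_*$ be a contact point with slope $b$, and let $\nu\in\eu$.

\emph{(a)} $\nu_y\propto e^{b\psi_\nu}\rho_y$, and $0<J(u)\le b^2/8$.

\emph{(b)} $J$ is differentiable at $u$ with $J'(u)=b$. For $|x|\le J(u)e^{-b}/4$,
\[
J(u+x)\le J(u)+bx+\frac{4(1+b)e^b}{J(u)}\,x^2.
\]

\emph{(c)} Let $1\le\lambda\le b-1$. If $0\le x\le J(u)e^{-\lambda}/(8\lambda^2)$ and
$u-x\ge u_*$, then $J(u-x)\le J(u)-\lambda x$.

\emph{(d)} If $v\ge u$ is a contact point, $J(u)\ge\tau>0$, and $J'(u),J'(v)\le B$,
then
\[
J'(v)-J'(u)\le8(1+B)e^B(v-u)/\tau.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_\nu$ and define $\rho^\lambda\in\X$ by
$\rho^\lambda_y\propto e^{\lambda\psi}\rho_y$. Let $t(\lambda)=I(\rho^\lambda)$ and
$V_\lambda=\int[\psi]_{\rho^\lambda}^2\,d\rho^\lambda\le\frac14$. Differentiation
gives $t'(\lambda)=\lambda V_\lambda$. The derivative of $V_\lambda$ is the
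corresponding third moment, so $|dV_\lambda/d\lambda|\le V_\lambda$. Hence for
$\lambda\ge0$
\begin{equation}\label{variance}
t(\lambda)\le\lambda^2/8,\qquad
t(\lambda)\le V_\lambda\int_0^\lambda xe^{\lambda-x}\,dx\le e^\lambda V_\lambda.
\end{equation}
Inserting the density of $\rho^\lambda$ gives the identity
\begin{equation}\label{gibbs}
I(\nu)-t(\lambda)=\lambda\int\psi\,d(\nu-\rho^\lambda)+R(\nu|\rho^\lambda).
\end{equation}

(a) Apply \eqref{contact} at $v=H((1-\eps)\nu+\eps\rho^b)$. By \eqref{smooth} and
the convexity of $I$,
\[
\eps\big(t(b)-I(\nu)\big)\ge\eps b\int\psi\,d(\rho^b-\nu)-O(\eps^2).
\]
Letting $\eps\downarrow0$ and using \eqref{gibbs}, we get $R(\nu|\rho^b)=0$. Thus
$\nu=\rho^b$ and $J(u)=t(b)$, which is positive because $u\ne u_*$.

(b) Let $V=V_b$, so that $V\ge J(u)e^{-b}$ by \eqref{variance}. For
$|\eps|\le\frac12$ put $\nu_\eps=(1+\eps[\psi]_\nu)\nu$. By \eqref{smooth},
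\eqref{perturb}, and part (a),
\[
|H(\nu_\eps)-u-\eps V|\le\eps^2V,\qquad I(\nu_\eps)\le J(u)+\eps bV+\eps^2V.
\]
If $|x|\le V/4$, then the intermediate value theorem gives $\eps$ with
$H(\nu_\eps)=u+x$, and necessarily $|\eps|\le2|x|/V$. Then
$I(\nu_\eps)\le J(u)+bx+(1+b)\eps^2V$, which yields the inequality. Together with
\eqref{contact}, it shows that $J'(u)=b$.

(c) By \eqref{variance}, $(\log t)'(\lambda')\ge e^{-\lambda'}$ for $\lambda'\ge1$.
Since $b\ge\lambda+1$, it follows that $\log(t(b)/t(\lambda))\ge e^{-\lambda}/2$.
Therefore $D=t(b)-t(\lambda)\ge J(u)e^{-\lambda}/4$.

Let $\mu=(1-\eps)\nu+\eps\rho^\lambda$ with $\eps=\lambda x/D\le1/(2\lambda)$. By
convexity, $I(\mu)\le J(u)-\lambda x$. By \eqref{smooth}, \eqref{pinsker}, and
\eqref{gibbs},
\[
H(\mu)\ge u-\eps\int\psi\,d(\nu-\rho^\lambda)-2\eps^2R(\nu|\rho^\lambda)
\ge u-\frac{\eps D}\lambda=u-x.
\]
Monotonicity gives $J(u-x)\le J(H(\mu))\le I(\mu)$.

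(d) If $v-u>\tau e^{-B}/4$, then the right side exceeds $B$. Otherwise add the
inequality in (b) at $u$ with $x=v-u$ to the one at $v$ with $x=u-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\emph{(a)}]
Let $\xi=e^B/\gamma$. We may assume $\xi<1$, and we put $\tau=\sqrt\xi$. By
\eqref{pinsker}, the set $\{u>u_*:J(u)<\tau\}$ has measure at most $\sqrt\tau$. Let
$E$ be the set of $u>u_*$ that are contact points for some value of the penalty and
satisfy $\tau\le J(u)\le T$ and $J'(u)\le B$. By Theorem~\ref{thm:ae}, it remains to
estimate $|E\cap N_\gamma|$. The gaps that meet $E$ are of three kinds.

\emph{Gaps with $J(a)<\tau$ or $J(a+h)>T$.} By monotonicity there are at most two.
By \eqref{gapsize}, each meets $E$ in a set of measure at most $\sqrt{T/\gamma}$.

\emph{Other gaps with $p\le B+3$.} List any $n$ of them from left to right. By
\eqref{slopes} and Lemma~\ref{lem:contact}(d),
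\[
2\gamma\sum_{i=1}^nh_i=p_1-q_n+\sum_{i=1}^{n-1}(p_{i+1}-q_i)
\le B+3+\frac{8(B+4)e^{B+3}}\tau.
\]
Their total length is thus at most $CB\xi/\tau$.

\emph{Other gaps with $p>B+3$.} Put $r=\tau e^{-B-2}/(8(B+2)^2)$. Let $a<a'$ be the
left endpoints of two such gaps, let $u\in E$ lie in the first gap, and put
$x=a'-u>0$. Suppose that $x\le r$. Lemma~\ref{lem:contact}(b) at $u$ gives
$J(a')-J(u)\le(B+1)x$. Lemma~\ref{lem:contact}(c) at $a'$, with $\lambda=B+2$, gives
$J(a')-J(u)\ge(B+2)x$. This contradiction shows that $a'-a>r$, so the number $n$ of
these gaps is at most $2/r$. By \eqref{gapsize} and the Cauchy-Schwarz inequality,
their total length is at most
\[
\sum_i\sqrt{\Delta_i/\gamma}\le\sqrt{nT/\gamma}\le CB\sqrt{T\xi/\tau}.
\]

Since $\tau=\sqrt\xi$, each of the four contributions is at most
$C(1+\sqrt T)B\xi^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\emph{(b)}]
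The equality follows from Fubini's theorem, because
$\{\gamma_0>\gamma\}\subset N_\gamma\subset\{\gamma_0\ge\gamma\}$. Put
$m(\gamma)=|N_\gamma\cap\{J\le T\}|\le1$. For $\gamma\ge e^2$, part (a) with
$B=\frac12\log\gamma$ gives
\[
m(\gamma)\le\big|\{J\le T,\ 2|J'|>\log\gamma\}\big|
+C(1+\sqrt T)\gamma^{-1/8}\log\gamma.
\]
Integrate against $d\gamma/\gamma$. The first term contributes at most
$2\int_{\{J\le T\}}|J'|\,du$, which is at most $4T$ because $J$ is monotone on either
side of $u_*$. This proves the inequality. Finally, $m$ is nonincreasing, so
$\frac12m(\gamma)\log\gamma\le\int_{\sqrt\gamma}^\gamma m(x)\,dx/x\to0$.
\end{proof}

For part (c), let $Y$ and $\Lambda$ be finite, and discard the points of
$Y\times\Lambda$ that have $\rho$-measure zero. Let
$T_0=\max_{y,z}\log(1/\rho_y(z))$, so that $I\le T_0$ on $\{I<\infty\}$. Let
$\mathcal S\subset[0,T_0]$ be the finite set of numbers
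$-\sum_y\theta(y)\log\rho_y(A_y)$ with $\rho_y(A_y)>0$, and put
$d(t)=\dist(t,\mathcal S)$. Note that $0\in\mathcal S$. In the rest of this section
$C$ depends only on $\rho$. Away from $\mathcal S$, the exponential bound of
Lemma~\ref{lem:contact}(d) can be replaced by a Lipschitz bound on $1/J'$.

\begin{lemma}\label{lem:finite}
Let $u_*<u\le v$ be contact points with $d(J(u))\ge\delta$ and
$d(J(v))\ge\delta$, where $\delta>0$. Then
\[
\frac1{J'(u)}\le\delta^{-1/2}\quad\text{and}\quad
\frac1{J'(u)}-\frac1{J'(v)}\le C\delta^{-5/2}\big(J(v)-J(u)\big).
\]
\end{lemma}

\begin{proof}
Let $b=J'(u)$. The first inequality holds because $\delta\le J(u)\le b^2/8$.

Take $\nu\in\eu$ and $f=d\nu/d\rho$. Put $t_y=R(\nu_y|\rho_y)$, $X=\log f-t_y$,
$w_y=\int X^+d\nu_y=\frac12\int|X|\,d\nu_y$, and $w=\sum_y\theta(y)w_y$. Let
$A_y=\{z:|X(y,z)|\le1\}$. From the inequality $|e^{-x}1_{\{|x|\le1\}}-1|\le2|x|$ we
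get
\[
|e^{t_y}\rho_y(A_y)-1|=\Big|\int_{A_y}e^{-X}d\nu_y-1\Big|\le4w_y.
\]
If $w_y\le\frac18$, this gives $|t_y+\log\rho_y(A_y)|\le8w_y$. If $w_y>\frac18$,
replace $A_y$ by $\Lambda$ and use $t_y\le8T_0w_y$. Summing over $y$ yields
$w\ge w_0$, where $w_0=\delta/(8(1+T_0))<1$.

Let $\phi=[1_{\{X>0\}}]_\nu$ and $\nu_\eps=(1+\eps\phi)\nu$. Then
$\int\phi\log f\,d\nu=w$, and $\int\phi\psi_\nu\,d\nu=w/b$ by
Lemma~\ref{lem:contact}(a). By \eqref{smooth} and \eqref{perturb},
\[
0\le I(\nu_\eps)-J(u)-\eps w\le\eps^2,\qquad H(\nu_\eps)\ge u+\eps w/b-\eps^2.
\]
Given $|\eta|\le w_0^2/4$, the intermediate value theorem provides
$|\eps|\le w_0/2$ with $I(\nu_\eps)=J(u)+\eta$, and necessarily
$|\eps|\le2|\eta|/w_0$. For this $\eps$,
\[
H(\nu_\eps)\ge u+\eta/b-(1+1/b)\eps^2\ge u+\eta/b-C\delta^{-5/2}\eta^2.
\]

Now let $\eta=J(v)-J(u)$. If $\eta>w_0^2/4$, the second inequality of the lemma
follows from the first. Otherwise $J(H(\nu_\eps))\le J(v)$, and strict monotonicity
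gives $H(\nu_\eps)\le v$. Thus $v-u\ge\eta/J'(u)-C\delta^{-5/2}\eta^2$. The same
argument at $v$, with $-\eta$ in place of $\eta$, gives
$u-v\ge-\eta/J'(v)-C\delta^{-5/2}\eta^2$. Adding the two inequalities completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\emph{(c)}]
We may assume $\gamma\ge1$. Associate with each gap the interval
$Q=[J(a),J(a+h)]$. These intervals have disjoint interiors. At most
$2\,\#\mathcal S$ of them meet $\mathcal S$, and by \eqref{gapsize} the corresponding
gaps have total length at most $C\gamma^{-1/2}$.

Each remaining gap satisfies $\delta<\max_Qd\le2\delta$ for a unique integer power
$\delta$ of $2$. We have $\delta<T_0$ and $\Delta\le4\delta$. Fix $\delta$. The set
$\{d=\delta\}$ has at most $2\,\#\mathcal S$ points, so the gaps whose intervals
meet it have total length at most $C\sqrt{\delta/\gamma}$. Every other interval $Q$
lies in a component of $\{\delta<d\le2\delta\}$. There are at most
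$2\,\#\mathcal S$ components, each of length at most $2\delta$.

By \eqref{slopes},
\[
\frac1q-\frac1p=\frac{2\gamma h}{pq}\ge\frac{2\gamma h^3}{\Delta^2}.
\]
List from left to right any $n$ gaps belonging to one component. By
Lemma~\ref{lem:finite},
\[
2\gamma\sum_{i=1}^n\frac{h_i^3}{\Delta_i^2}
\le\frac1{q_n}-\frac1{p_1}+\sum_{i=1}^{n-1}\Big(\frac1{q_i}-\frac1{p_{i+1}}\Big)
\le C\delta^{-3/2}.
\]
H\"older's inequality then gives
\[
\sum_ih_i\le\Big(\sum_i\frac{h_i^3}{\Delta_i^2}\Big)^{1/3}
\Big(\sum_i\Delta_i\Big)^{2/3}\le C\gamma^{-1/3}\delta^{1/6}.
\]
Both $\delta^{1/6}$ and $\delta^{1/2}$ are summable over the powers of $2$ below
$T_0$, and the proof is complete.
\end{proof}

\section{Applications to Models of Curie-Weiss Type}\label{sec:cw}

We now prove Theorem~\ref{thm:sharp}. The first model is a family of uncoupled
Curie-Weiss ferromagnets in slightly different fields. At each of a sequence of
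low temperatures, many nearly frozen phases coexist, and the Gaussian ensemble
misses the energies between them.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\emph{(a)}]
By Cauchy's condensation test, $\sum_k2^kr(\exp2^{k-4})<\infty$. We can therefore
choose $k_0\ge1$ and weights $w_k$, $k\ge k_0$, with sum $1$ such that
\[
w_k\ge2^{k+1}r(\exp2^{k-4})+2^{-k}.
\]
Let $Y$ be a disjoint union of groups $Y_k$, $k\ge k_0$. The group $Y_k$ has
$n_k=\lceil\exp2^{k-3}\rceil$ sites, each of mass $\theta(y)=w_k/n_k$. Let
$\Lambda=\{0,1\}$ and $\rho_y(1)=1/(1+e)$. With $m_y=\nu_y(1)$, define
\[
D(\nu)=\sum_y\theta(y)m_y(1-m_y),\qquad
H(\nu)=\sum_k2^{-k}\sum_{y\in Y_k}\theta(y)m_y-D(\nu).
\]
Up to sign, $H$ is the energy of one Curie-Weiss ferromagnet at each site. It is
weakly continuous, and it is $2$-smooth with first variation $z(2^{-k}-1+2m_y)$ on
$Y_k$. If $S$ denotes the binary entropy function, then
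\[
I(\nu)=\log(1+e^{-1})+\sum_y\theta(y)\big(m_y-S(m_y)\big)<2.
\]

Given a large $\gamma$, choose $k$ with $2^{k-4}<\log\gamma\le2^{k-3}$. Put $b=2^k$
and $\eta=w_k/n_k$. Then $\gamma\eta\le1$, and $\eta\ge32e^{-b/4}$ because $k$ is
large. For $y\in Y_j$ let $a_y=2^{k-j}$. Let $\bar m_y=1$ if $j<k$ and $\bar m_y=0$
if $j>k$, and define
\[
A(\nu)=\sum_{y\notin Y_k}\theta(y)a_y|m_y-\bar m_y|.
\]
Call $\nu$ frozen if $m_y=\bar m_y$ off $Y_k$ and $m_y\in\{0,1\}$ on $Y_k$. On frozen
macrostates $I-bH$ equals a constant $c$, and $bH$ takes all the values in an
arithmetic progression $Z$ with spacing $\eta$ and $n_k+1$ terms.

Off $Y_k$ we have $|1-a_y|\ge a_y/2$. The Gibbs variational inequality gives
\[
S(m)\le\tfrac b4\min(m,1-m)+e^{-b/4}\le\tfrac b2m(1-m)+e^{-b/4}.
\]
Consequently every $\nu$ satisfies
\[
I-bH-c\ge\tfrac12(A+bD)-e^{-b/4}.
\]
Rounding $m_y$ to $0$ or $1$ on $Y_k$ shows that
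$\dist(bH,Z)\le A+(b+2)D\le2(A+bD)$. Hence
\begin{equation}\label{saw}
J(u)-bu-c\ge\tfrac14\dist(bu,Z)-e^{-b/4}\quad\text{for all }u,
\end{equation}
while $J(u)-bu-c\le0$ whenever $bu\in Z$.

Let $u$ be a contact point for $\gamma$ such that $bu$ lies between two consecutive
terms of $Z$. Apply \eqref{contact} at the two corresponding energies and take the
convex combination that cancels the slope. This gives
$J(u)-bu-c\le\gamma\eta^2/(4b^2)$. By \eqref{saw},
\[
\dist(bu,Z)\le4e^{-b/4}+\gamma\eta^2/b^2\le\eta/4.
\]
The points $Z/b$ span an interval of length $w_k/b$ contained in $\dom s$, and we
have shown that half of it lies in $N_\gamma$. Therefore
$|N_\gamma|\ge2^{-k-1}w_k\ge r(\gamma)$.
\end{proof}

The second model is a single magnet whose energy is a rapidly oscillating function
of the magnetization.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\emph{(b)}]
Let $m=\int z\,d\nu$ and $\eta=(600\gamma)^{-1/3}$. Define $H(\nu)=F(m)$, where
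\[
F(m)=2\eta m+\eta^2\sin(m/\eta).
\]
Since $\eta\le F'\le3\eta$ and $|F''|\le1$, $H$ is $1$-smooth for large $\gamma$. We
have $I(\nu)=i(m)$ with $i'(m)=\operatorname{artanh}m$, and $J=i\circ F^{-1}$.

Let $U$ be the set of $m\in[\frac14,\frac12]$ with $F''(m)\ge\frac12$. Its measure
tends to $\frac1{12}$ as $\eta\to0$. On $U$ we have $i'\ge\frac14$ and
$i''\le\frac43$. Thus for $\eta\le\frac1{160}$ and $m\in U$,
\[
J''(F(m))=\frac{i''F'-i'F''}{(F')^3}\le-\frac1{270\eta^3}<-2\gamma.
\]
A contact point satisfies $J''\ge-2\gamma$, so $F(U)\subset N_\gamma$. Hence
$|N_\gamma|\ge\eta/20$ for large $\gamma$.
\end{proof}

The third model is a sequence of four-state magnets. Each contributes to the two
invariants only after its predecessors have become sufficiently ordered.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\emph{(c)}]
Let $Y=\{1,2,\dots\}$ with $\theta(j)=1/(j(j+1))$. Let
$\Lambda=\{-1,1\}^2\subset\R^2$ with the uniform prior. Put $\tau_k=k/(k+1)$. Choose
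smooth $\chi_k:[0,1]\to[0,1]$ that equal $0$ on $[0,\tau_k]$ and $1$ on
$[\tau_{k+1},1]$, with first two derivatives $O(k^4)$. Define
\[
H(\nu)=\sum_{k\ge1}2^{-k}\sum_{z_1,\dots,z_k\in\Lambda}z_k
\prod_{j=1}^k\chi_k(\nu_j(z_j)).
\]
Since $\tau_k\ge\frac12$, at most one summand of each inner sum is nonzero. The
$k$th term involves only $\nu_1,\dots,\nu_k$, and $1/\theta(j)\le k(k+1)$ for
$j\le k$. Its first and second variations are therefore bounded by $2^{-k}$ times a
polynomial in $k$. Both components of $H$ are thus weakly continuous and
$M$-smooth for some $M$.

For each $j$ let $z_j$ maximize $\nu_j$. Then $H(\nu)=\sum_k2^{-k}c_kz_k$, where
$c_k=\prod_{j\le k}\chi_k(\nu_j(z_j))\in[0,1]$. If $c_{k+1}>0$, then $c_k=1$. There
are two cases.

If every $\nu_j$ is a point mass, then $H(\nu)=\sum_k2^{-k}z_k$ and
$I(\nu)=\log4$. These values of $H$ fill the square $[-1,1]^2$, which is therefore
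$\dom s$. If some $\nu_j$ is not a point mass, then $c_k=0$ for all large $k$. In
this case $H(\nu)$ lies on a segment joining $\sum_{i<k}2^{-i}z_i$ to
$\sum_{i\le k}2^{-i}z_i$ for some $k$. There are countably many such segments, so
$J(u)=\log4$ at almost every $u$ in the square.

Write such a point as $u=\sum_i2^{-i}z_i$, and let $v_k=\sum_{i\le k}2^{-i}z_i$. The
macrostate with $\nu_j=\delta_{z_j}$ for $j\le k$ and $\nu_j$ uniform for $j>k$ has
$H(\nu)=v_k$. Therefore
\[
J(v_k)\le J(u)-\frac{\log4}{k+1},\qquad|v_k-u|\le\sqrt2\cdot2^{-k}.
\]
For any $b$ and $\gamma$, this violates \eqref{contact} when $k$ is large. Hence
$\gamma_0(u)=\infty$.
\end{proof}

\end{document}
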